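\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Id}{\mathbb I}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{Matrix Bernstein inequalities under strong mixing:\\[3pt] exact dimension thresholds and universality}}

\bigskip\textbf{Abstract.}
\end{center}

We determine how large the dimension $d$ may be for a sum of $n$ bounded, centered, self-adjoint random matrices to concentrate when their strong mixing coefficients decay like $k^{-a}$. For $a>1$ and $n\le d\le e^{o(n)}$, the Bernstein rate $\sqrt{n\log d}$ holds if and only if $d$ is polynomial in $n$, of any degree. For every $a>0$, the law of large numbers in operator norm has a sharp threshold at $\log d=a(\log n)^2/(2\log 2)$. Both results rest on a Bernstein type inequality, valid at any mixing rate, in which the probability bound contains an arbitrarily small power of $d$. We also compare each eigenvalue of the sum with that of the Gaussian matrix with the same covariance. Under geometric strong mixing this gives concentration inequalities with the leading term of free probability.

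\section{Introduction}

Let $X_1,\dots,X_n$ be centered self-adjoint $d\times d$ random matrices of norm at most one, and let $S_n$ be their sum. For independent summands, the matrix Bernstein inequality \cite{AW,Tr} gives
\begin{equation}\label{indep}
\E\|S_n\|\le C\big(\sqrt{n\log 2d}+\log 2d\big).
\end{equation}
It is useful because the dimension enters only through its logarithm.

Banna, Merlev\`ede and Youssef \cite{BMY} extended the Bernstein inequality to geometrically absolutely regular ($\beta$-mixing) matrices. Their scalar model, the inequality of Merlev\`ede, Peligrad and Rio \cite{MPR}, needs only strong ($\alpha$) mixing. Absolute regularity is assumed in \cite{BMY} because it provides a coupling with independent blocks whose cost does not depend on $d$. In high dimension this is a serious restriction. For $d$ independent Gaussian autoregressions, the $\alpha$-coefficients are bounded independently of $d$, while the $\beta$-coefficients deteriorate as $d$ grows \cite{HW}. Later matrix inequalities treat geometric $\tau$-dependence \cite{HL} or Markov chains \cite{NSW,PXZ}.

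Much less is available under strong mixing at a polynomial rate $k^{-a}$. Even for diagonal matrices, the standard method combines Rio's Fuk--Nagaev inequality \cite[Chapter 6]{Rio} with a union bound. Up to logarithms, it gives \eqref{indep} for $d\le n^{(a-1)/2}$, and the law of large numbers for $d=o(n^a)$. The scalar tails can really be polynomial, so this method cannot go further.

In this paper we find the true limits, for arbitrary self-adjoint matrices. For $a>1$ and $d\ge n$, the bound \eqref{indep} holds in every polynomial dimension and fails beyond. The law of large numbers survives up to the quasi-polynomial dimension
\[
d=n^{(a/2)\log_2 n},
\]
and the constant $a/2$ is exact. By contrast, under absolute regularity at the same rate it holds whenever $\log d=o(n)$. To our knowledge both thresholds are new even for the maximum of $d$ scalar sums.

The proof counts large eigenvalues. A large eigenvalue of a sum must either be inherited from one half of the sum, or come from a direction in which both halves are fairly large. Strong mixing forces a subspace chosen by the past to be almost orthogonal to a subspace chosen by the future, apart from a small fraction of their dimensions. Raising the level by a constant factor therefore divides the number of eigenvalues above it by a power of $1/\alpha$, and this step can be repeated. The iteration is in the spirit of the Hoffmann-J{\o}rgensen inequality \cite{HJ}, with ranks in place of probabilities.

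We also identify the leading term when the mixing coefficients are polynomially small in $d$. For independent summands, Brailovskaya and van Handel \cite{BvH} showed that the spectrum of $S_n$ is close to that of the Gaussian matrix with the same covariance, to which the sharp bounds of \cite{BBvH} apply. Van Werde and Sanders \cite{VWS} proved the corresponding statement for tracial moments along $\psi$-mixing Markov chains, and asked for weaker dependence coefficients. We obtain such a comparison for each eigenvalue under strong mixing, without any Markov structure.

Section \ref{smain} contains the statements and Section \ref{sapp} two applications. The three theorems are proved in Sections \ref{s1}, \ref{s2} and \ref{s3}.

\section{Main Results}\label{smain}

We write $\|\cdot\|$ for the operator norm, $|\cdot|_2$ for the Euclidean or Hilbert--Schmidt norm, $\preceq$ for the semidefinite order, and $\lambda_{\max}=\lambda_1\ge\dots\ge\lambda_d$ for the eigenvalues. A scalar added to a matrix stands for that multiple of the identity $\Id$. Throughout, $X_1,\dots,X_n$ are self-adjoint $d\times d$ random matrices, real or complex, with
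\[
\E X_i=0\quad\text{and}\quad\|X_i\|\le M\quad\text{a.s.}
\]
Stationarity is not assumed. For two $\sigma$-fields let $\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,B\in\mathcal B}|\Pp(A\cap B)-\Pp(A)\Pp(B)|$. Put
\[
\alpha(k)=\sup_j\alpha\big(\sigma(X_i,i\le j),\sigma(X_i,i\ge j+k)\big),\qquad
S_I=\sum_{i\in I}X_i,\qquad v^2=\max_I\frac{\|\E S_I^2\|}{|I|},
\]
where the maximum is over nonempty intervals. The coefficients of absolute regularity $\beta(k)$ refer to the same pairs of $\sigma$-fields.

\begin{theorem}\label{tB}
For each $\ep\in(0,1/2]$ there is a constant $C_\ep$ with the following property. If $1\le q\le n$ and $k\ge1$ are integers, $t\ge1$, and $\alpha(q+1)\le e^{-t}$, then
\[
\Pp\Big(\lambda_{\max}(S_n)>C_\ep^{\,k}\big(v\sqrt{nt}+Mtq(n/q)^\ep\big)\Big)\le C_\ep\,k\,(n/q)^2\,d^{1/k}\,e^{-t/4}.
\]
\end{theorem}

The point is the factor $d^{1/k}$. The inequality remains informative when $d$ is a large power of $1/\alpha(q+1)$.

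For $a>0$, let $\Phi_a(n,d)$ be the supremum of $\E\|S_n\|$ over all sequences as above with $M=1$ and $\alpha(k)\le k^{-a}$ for all $k\ge1$.

\begin{theorem}\label{tT}
{\rm(i)} Let $a>1$. For every $\kappa>0$ there is a constant $C(a,\kappa)$ such that
\[
\Phi_a(n,d)\le C(a,\kappa)\sqrt{n\log n}\qquad\text{for all }n\ge2\text{ and }d\le n^\kappa.
\]
If $\log d_n/\log n\to\infty$ and $\log d_n=o(n)$, then $\Phi_a(n,d_n)/\sqrt{n\log d_n}\to\infty$.

\smallskip\noindent
{\rm(ii)} Let $a>0$ and suppose that $\log d_n/(\log n)^2\to\gamma\in[0,\infty]$. Then
\[
\lim_{n\to\infty}\frac{\Phi_a(n,d_n)}n=
\begin{cases}0&\text{if }\gamma<a/(2\log2),\\ 1&\text{if }\gamma>a/(2\log 2).\end{cases}
\]
\end{theorem}

The lower bounds use diagonal matrices with independent diagonal entries, and the sequence used in (ii) is stationary. Noncommutativity therefore moves neither threshold. We do not treat the critical value of $\gamma$.

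For comparison, Berbee's coupling and \eqref{indep} give, when $M=1$,
\[
\E\|S_n\|\le C\big(\sqrt{nq\log 2d}+q\log 2d+n\beta(q)\big).
\]
For any fixed rate $\beta(q)\to0$, this is $o(n)$ for a suitable $q$ as soon as $\log d=o(n)$.

Our last result involves only conditional moments of orders one and two. Let $\E_k$ be the conditional expectation given $X_1,\dots,X_k$. Let $\eta(q)$ be the smallest nonnegative number such that, for all $k$ and all $i,j>k+q$,
\[
\E\|\E_kX_i\|\le M\eta(q),\qquad
\E\sup_B\big|\E_kB(X_i,X_j)-\E B(X_i,X_j)\big|\le M^2\eta(q).
\]
The supremum is over real bilinear forms with $|B(X,Y)|\le\|X\|\|Y\|$. We check in Section \ref{sprel} that
\begin{equation}\label{eta}
\eta(q)\le\min\{8d^2\alpha(q+1),\,2\beta(q+1)\}.
\end{equation}
Cut $\{1,\dots,n\}$ into consecutive intervals of length $q$, the last one possibly shorter. We call the corresponding sums $Y_1,Y_2,\dots$ the \emph{$q$-blocks}, and we set
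\[
\sigma_q^2=\Big\|\sum_b\E Y_b^2\Big\|\le\min\Big\{nv^2,\ q\Big\|\sum_i\E X_i^2\Big\|\Big\},\qquad
\mathcal E_q(t)=(qM\sigma_q^2)^{1/3}t^{2/3}+qMt.
\]
Let $G$ be the centered self-adjoint Gaussian matrix whose entries have the same covariance as those of $S_n$.

\begin{theorem}\label{tU}
There is a universal constant $C$ such that, for every deterministic self-adjoint $A$ and all $q\ge1$, $1\le k\le d$, $x\in\mathbb R$ and $t\ge\log 2d$,
\begin{align*}
\Pp\big(\lambda_k(A+S_n)\ge x+C\mathcal E_q(t)\big)&\le\Pp\big(\lambda_k(A+G)\ge x\big)+2e^{-t}+Cn^2\eta(q),\\
\Pp\big(\lambda_k(A+S_n)\le x-C\mathcal E_q(t)\big)&\le\Pp\big(\lambda_k(A+G)\le x\big)+2e^{-t}+Cn^2\eta(q).
\end{align*}
\end{theorem}

The error $\mathcal E_q$ has the form found in \cite{BvH} for $q=1$, and in \cite{VWS} with $q$ the $\psi$-mixing time. The theorem becomes false if $\eta(q)$ is replaced by $\alpha(q+1)$ with no dimensional factor; see Section \ref{slow1}.

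\section{Applications}\label{sapp}

We begin with sample covariance matrices and empirical means.

\begin{corollary}
Let $(Z_i)$ be random vectors in the unit ball of $\mathbb R^d$ with strong mixing coefficients at most $c_0k^{-a}$. Let $f_1,\dots,f_d$ be measurable functions with values in $[0,1]$. Consider
\[
\E\Big\|\frac1n\sum_{i=1}^n(Z_iZ_i^T-\E Z_iZ_i^T)\Big\|\qquad\text{and}\qquad
\E\max_{j\le d}\Big|\frac1n\sum_{i=1}^n(f_j(Z_i)-\E f_j(Z_i))\Big|.
\]
If $a>1$, $n\ge2$ and $d\le n^\kappa$, both are at most $C(a,\kappa,c_0)\sqrt{\log n/n}$. If $a>0$ and $\gamma<a/(2\log2)$, both tend to zero uniformly over $\log d\le\gamma(\log n)^2$.
\end{corollary}

\pf Choose an integer $m$ with $c_0m^{-a}\le1$ and split the indices into residue classes modulo $m$. Each class has coefficients at most $k^{-a}$. Hence both quantities are at most $m\Phi_a(n,d)/n$, the second one through diagonal matrices. $\square$

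\medskip
Next we consider the geometric rate of \cite{BMY}, with $\alpha$ in place of $\beta$. Write $G=\sum g_iA_i$ with independent standard Gaussian variables $g_i$. Let $S_{\rm free}=A\otimes1+\sum A_i\otimes s_i$, where $(s_i)$ is a free semicircular family. Put
\[
\sigma^2=\|\E S_n^2\|,\qquad\sigma_*^2=\sup_{|x|_2=|y|_2=1}\E|\langle x,S_ny\rangle|^2,\qquad w^2=\|\operatorname{Cov}(S_n)\|,
\]
where $\operatorname{Cov}(S_n)$ is the $d^2\times d^2$ covariance matrix of the entries.

\begin{corollary}
Assume $\alpha(k)\le e^{-c(k-1)}$ for all $k\ge1$. Let $d\ge2$, $t\ge\log2d$ and $q=\lceil(t+2\log(nd))/c\rceil$. With probability at least $1-Cde^{-t}$, we have $\lambda_{\max}(S_n)\le\sigma\sqrt{2t}+C\mathcal E_q(t)$ and
\[
\operatorname{sp}(A+S_n)\subseteq\operatorname{sp}(S_{\rm free})+C\big(\sqrt{w\sigma}(\log d)^{3/4}+\sigma_*\sqrt t+\mathcal E_q(t)\big)[-1,1].
\]
Here $C$ is universal.
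\end{corollary}

\pf By \eqref{eta}, $n^2\eta(q)\le8e^{-t}$. The first claim follows from Theorem \ref{tU} and the bound $\Pp(\lambda_{\max}(G)>\sigma\sqrt{2t})\le de^{-t}$ of \cite{Tr}.

Each $\lambda_k(A+G)$ is a $\sigma_*$-Lipschitz function of $(g_i)$. By Gaussian concentration and Theorem \ref{tU}, outside an event of probability $Cde^{-t}$ every $\lambda_k(A+S_n)$ is within $C(\sigma_*\sqrt t+\mathcal E_q(t))$ of $\E\lambda_k(A+G)$. The theorem on concentration of the spectrum in \cite{BBvH} states that, with probability at least $1-e^{-u^2}$, the spectrum of $A+G$ lies within $C(\sqrt{w\sigma}(\log d)^{3/4}+\sigma_*u)$ of $\operatorname{sp}(S_{\rm free})$. Taking $u=1$ and using Gaussian concentration again locates each $\E\lambda_k(A+G)$. $\square$

\medskip
For $A=0$ one has $\|S_{\rm free}\|\le2\sigma$, so the leading term $30v\sqrt{n\log d}$ of \cite{BMY} is replaced by at most $2\sigma$. In the far tail $t\gg(\log n)^2$, our term $qMt$ is larger than the corresponding term in \cite{BMY}.

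\section{Proof of Theorem \ref{tB}}\label{s1}

Section \ref{sprel} collects a covariance inequality and a derivative estimate. Section \ref{skey} proves a bound on the number of large eigenvalues, from which Theorem \ref{tB} follows at once.

\subsection{Preliminary materials}\label{sprel}

Let $\nu(A,x)$ be the number of eigenvalues of $A$ greater than $x$, and $N(B,x)$ the number of singular values of $B$ greater than $x$. By the min-max principle, $\nu(\cdot,x)$ is monotone for $\preceq$ and
\[
\nu(A+B,x+y)\le\nu(A,x)+\nu(B,y).
\]
The same subadditivity holds for $N$.

The first lemma goes back to Dehling and Philipp \cite{DP}.

\begin{lemma}\label{lcov}
Let $U,V$ be random vectors in a Euclidean space, measurable with respect to $\mathcal A$ and $\mathcal B$, with $|U|_2\le u$ and $|V|_2\le u'$. Then $|\E\langle U,V\rangle-\langle\E U,\E V\rangle|\le8\alpha(\mathcal A,\mathcal B)uu'$.
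\end{lemma}

\pf For real variables this is Ibragimov's inequality, with constant $4$. For simple vectors built on partitions $(A_i)$ and $(B_j)$, apply Grothendieck's inequality, whose constant is less than $2$, to the matrix $\Pp(A_i\cap B_j)-\Pp(A_i)\Pp(B_j)$. The general case follows by approximation. $\square$

\medskip
Applied to $X_ix$ and $X_jx$ for a unit vector $x$, the lemma gives
\begin{equation}\label{var}
v^2\le M^2\Big(1+16\sum_{k\ge1}\alpha(k)\Big).
\end{equation}
By duality it also gives $\E|\E(V|\mathcal A)-\E V|_2\le8\alpha(\mathcal A,\mathcal B)u'$. We have $|X_i|_2\le\sqrt dM$ and $|X_i\otimes X_j|_2\le dM^2$, and the forms $B$ in the definition of $\eta$ have Hilbert--Schmidt norm at most $d$. This proves the first bound in \eqref{eta}. The second holds because the expected total variation distance between the conditional and unconditional laws of $(X_i,X_j)$ is at most $\beta(q+1)$.

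Call a smooth function $f$ of a self-adjoint matrix \emph{admissible} if $Df(W)[H]\ge0$ for $H\succeq0$ and if, with a universal constant $C$ and for $r=2,3,4$,
\begin{equation}\label{adm}
|D^rf(W)[B_1,\dots,B_r]|\le C\,Df(W)[H]\qquad\text{whenever }B_i^2\preceq H\preceq\Id\text{ for all }i.
\end{equation}
Since $(\sum_{i\le r}\pm B_i)^2\preceq r^2H$, polarization reduces \eqref{adm} to the case $B_i=X$, $H=X^2$. From now on, $\phi(x)=1/(1+e^{-x})$ and $g=\phi'$. Note that $e^{-|x|}/4\le g(x)\le\phi(x)$.

\begin{lemma}\label{lphi}
The function $\Tr\phi$ is admissible. Moreover, for $\|X\|\le1$,
\begin{equation}\label{taylor}
\Tr\phi(W+X)\le\Tr\phi(W)+\Tr g(W)X+C\Tr g(W)X^2.
\end{equation}
\end{lemma}

\pf For an integer $\ell\ge0$, let $Q_\ell$ be the spectral projection of $W$ on $\{x\in\mathbb R:|x|\ge\ell\}$, and let $\Gamma_\ell$ be the oriented boundary of the complex $1/2$-neighbourhood of this set. The function $g$ is holomorphic for $|\operatorname{Im}z|<\pi$, and $\int_{\Gamma_\ell}|g|\,|dz|\le Ce^{-\ell}$. Put $R_z=(z-W)^{-1}$ and $P_\ell=Q_\ell-Q_{\ell+1}$. Differentiating $\Tr Xg(W+sX)$ in Cauchy's formula gives
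\[
D^r\Tr\phi(W)[X,\dots,X]=\frac{(r-1)!}{2\pi i}\int_{\Gamma_0}g(z)\Tr(XR_z)^r\,dz .
\]
Write $\Tr(XR_z)^r$ as the finite sum of the functions
\[
F_\ell(z)=\Tr(XR_zQ_\ell)^r-\Tr(XR_zQ_{\ell+1})^r .
\]
The poles of $F_\ell$ lie in $\{|x|\ge\ell\}$, so its contour may be moved to $\Gamma_\ell$, where $\|R_zQ_\ell\|\le2$. By telescoping, $F_\ell$ is a sum of $r$ traces, each containing the cyclic factor $XR_zP_\ell X$. Hence $|F_\ell|\le r2^r|XP_\ell|_2^2$ on $\Gamma_\ell$ when $\|X\|\le1$. The derivative is therefore at most
\[
C\sum_\ell e^{-\ell}\Tr P_\ell X^2\le C\Tr g(W)X^2
\]
in absolute value, which proves admissibility.

Let $h(s)=\Tr g(W+sX)X^2$. By \eqref{adm} with $B_1=H=X^2$ and $B_2=X$, we have $|h'|\le Ch$. Thus $h\le Ch(0)$ on $[0,1]$, and Taylor's formula gives \eqref{taylor}. $\square$

\subsection{A key result}\label{skey}

In this subsection $K=2^J$ and $t\ge1$. The matrices $Y_1,\dots,Y_K$ are centered and self-adjoint, and for every $b$,
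\begin{equation}\label{hyp}
\|Y_b\|\le R,\qquad\|\E Y_b^2\|\le s^2,\qquad\alpha\big(\sigma(Y_j,j\le b),\sigma(Y_j,j>b)\big)\le e^{-t}.
\end{equation}
For an interval $I$ we write $Y_I=\sum_{b\in I}Y_b$.

\begin{proposition}\label{pkey}
Assume \eqref{hyp}, and assume that every $Y_I$ has at most $D$ positive eigenvalues. For $\ep\in(0,1/2]$, $u\in(0,1]$ and every integer $k\ge1$,
\[
\Pp\Big\{\nu\Big(\sum_{b=1}^KY_b,\ C_\ep^{\,k}\big(s\sqrt{Kt}+RtK^\ep\big)\Big)>Du^k\Big\}\le C_\ep\,k\,K^2e^{-t/4}/u .
\]
\end{proposition}

The proof uses two lemmas. The first controls the sum on a deterministic subspace. The second reduces the overlap of two random subspaces to that case.

\subsubsection{The sum on a deterministic subspace}

\begin{lemma}\label{lsub}
Assume \eqref{hyp}. There are universal constants $C$ and $C_1\ge1$ such that, for every interval $I$ and every deterministic orthogonal projection $\Pi$,
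\[
\E N\big(Y_I\Pi,\ C_1(s\sqrt{|I|t}+Rt)\big)\le CKe^{-t/2}\rk\Pi .
\]
\end{lemma}

\pf We may take $I=\{1,\dots,\ell\}$. Let $m=\rk\Pi$ and consider the dilations
\begin{equation}\label{dil}
\widetilde Y_b=\begin{pmatrix}0&Y_b\Pi\\ \Pi Y_b&0\end{pmatrix}.
\end{equation}
They satisfy \eqref{hyp}, because $\widetilde Y_b^2\preceq\operatorname{diag}(Y_b^2,\Pi Y_b^2\Pi)$. Any sum of them has rank at most $2m$. Its positive eigenvalues are the nonzero singular values of the corresponding sum of the $Y_b\Pi$.

Let $\theta=c/(s\sqrt{\ell/t}+R)$ with $c\le1$ a small constant. Let $W_b=\theta\sum_{j\le b}\widetilde Y_j$, and let $P_b$ project on the range of $W_b$. Set
\[
u_b=\E\Tr\big(\phi(W_b-t)-\phi(-t)\big)+2m\phi(-t)\ \ge\ \E\Tr P_b\phi(W_b-t).
\]
Put $X=\theta\widetilde Y_{b+1}$. The matrices $X$, $X^2$, $g(W_b-t)-g(-t)$ and $P_b\phi(W_b-t)$ all have Hilbert--Schmidt norm at most $\sqrt{2m}$. Also $g(W_b-t)\preceq P_b\phi(W_b-t)+e^{-t}$. Lemma \ref{lcov} therefore gives
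\[
\E\Tr g(W_b-t)X\le16me^{-t},\qquad\E\Tr g(W_b-t)X^2\le\theta^2s^2u_b+18me^{-t}.
\]
By \eqref{taylor}, $u_{b+1}\le(1+C\theta^2s^2)u_b+Cme^{-t}$. Since $u_0\le2me^{-t}$ and $\theta^2s^2\ell\le c^2t$, we get $u_\ell\le CKme^{-t/2}$ for $c$ small enough. Finally, each singular value of $Y_I\Pi$ above $t/\theta$ contributes at least $1/2$ to $\Tr P_\ell\phi(W_\ell-t)$. $\square$

\subsubsection{An overlap lemma}

For orthogonal projections $P,Q$ and $x>0$,
\begin{equation}\label{two}
\nu(P+Q,1+x)\le N(PQ,x)\le\min(\rk P,\rk Q).
\end{equation}
Indeed, $P+Q$ has the same nonzero eigenvalues as
$\left(\begin{smallmatrix}P&PQ\\QP&Q\end{smallmatrix}\right)\preceq\Id+\left(\begin{smallmatrix}0&PQ\\QP&0\end{smallmatrix}\right)$.

\begin{lemma}\label{lover}
Let $P,Q$ be random orthogonal projections of ranks at most $m,m'$, with $\alpha(\sigma(P),\sigma(Q))\le\alpha$. Suppose that $P\preceq A^2/y^2$ for a random self-adjoint $A$ and some $y>0$. For every $h>0$ there are a deterministic projection $\Pi$ of rank at most $m/h$ and a random variable $Z\ge0$ such that $\E Z\le8\alpha\sqrt{mm'}+hm'$ and, for all $\zeta>0$,
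\[
\nu(P+Q,1+2\zeta)\le N(A\Pi,\zeta y)+\zeta^{-2}Z .
\]
\end{lemma}

\pf Let $\Pi$ be the spectral projection of $\E P$ on $(h,\infty)$. Its rank is at most $m/h$. Put $\Pi'=\Id-\Pi$ and
\[
Z=|P\Pi'Q|_2^2=\Tr(\Pi'P\Pi'Q).
\]
We have $\E\,\Pi'P\Pi'\preceq h\Id$, $|\Pi'P\Pi'|_2\le\sqrt m$ and $|Q|_2\le\sqrt{m'}$, so Lemma \ref{lcov} gives the bound on $\E Z$. By \eqref{two},
\[
\nu(P+Q,1+2\zeta)\le N(P\Pi,\zeta)+N(P\Pi'Q,\zeta).
\]
The last term is at most $\zeta^{-2}Z$. The first is at most $N(A\Pi,\zeta y)$, because $\Pi P\Pi\preceq\Pi A^2\Pi/y^2$. $\square$

\subsubsection{Proof of Proposition \ref{pkey}}

Set
\[
\zeta=\frac{2^\ep-1}4,\qquad x_j=s\sqrt{2^jt}+Rt2^{\ep j},\qquad B_i=C_1\zeta^{-i-1},\qquad m_i=Du^i .
\]
Note that $x_{j+1}\ge2^\ep x_j$. Let $\Omega_i$ be the event that $\nu(Y_I,B_ix_j)\le m_i$ for all $0\le j\le J$ and all dyadic intervals $I$ of length $2^j$. The event $\Omega_0$ is certain. It suffices to prove that
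\begin{equation}\label{step}
\Pp(\Omega_i\setminus\Omega_{i+1})\le C_\ep K^2e^{-t/4}/u .
\end{equation}

For $I$ of length $2^j$, let $P_I$ be the spectral projection of $Y_I$ on $(B_ix_j,\infty)$ if its rank is at most $m_i$, and let $P_I=0$ otherwise. It is a function of $Y_I$ alone. Denote the halves of a dyadic interval $I$ by $I',I''$, and put
\[
V=\sum_{I\text{ dyadic},\ |I|\ge2}\nu(P_{I'}+P_{I''},1+2\zeta).
\]
When $|I'|=2^j$, apply Lemma \ref{lover} with $A=Y_{I'}$, $y=B_ix_j$ and $h=e^{-t/4}$. Since $\zeta y\ge C_1x_j$, Lemma \ref{lsub} shows that the corresponding term of $V$ has expectation at most
\[
CKe^{-t/2}m_i/h+\zeta^{-2}(8e^{-t}+h)m_i\le C_\ep Ke^{-t/4}m_i .
\]
There are fewer than $K$ terms, so $\Pp(V>m_{i+1})\le C_\ep K^2e^{-t/4}/u$.

Now work on $\Omega_i$. Let $|I|=2^{j+1}$, $y=B_ix_j$ and $z=y/\zeta=B_{i+1}x_j$. By functional calculus,
\[
Y_{I'}\preceq y+zP_{I'}+(Y_{I'}-z)_+,
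\]
and likewise for $I''$. Moreover $2y+(1+2\zeta)z=2^\ep z\le B_{i+1}x_{j+1}$. Therefore
\[
\nu(Y_I,B_{i+1}x_{j+1})\le\nu(P_{I'}+P_{I''},1+2\zeta)+\nu(Y_{I'},B_{i+1}x_j)+\nu(Y_{I''},B_{i+1}x_j).
\]
For a single index, $\nu(Y_b,B_{i+1}x_0)=0$ because $B_{i+1}x_0\ge R$. Summing over the dyadic tree shows that all the counts defining $\Omega_{i+1}$ are at most $V$. This proves \eqref{step}. $\square$

\subsection{End of the proof of Theorem \ref{tB}}\label{send}

Separate the $q$-blocks into those of odd and those of even index. Each family has at most $n/q$ members. Pad it with zeros to a length $K\le2n/q$ that is a power of two. It then satisfies \eqref{hyp} with $R=qM$ and $s^2=qv^2$. Apply Proposition \ref{pkey} to both families with $D=d$ and $u=(2d)^{-1/k}$, so that $Du^k<1$, and add the two bounds. $\square$

\section{Proof of Theorem \ref{tT}}\label{s2}

In this section $M=1$, and $n$ is assumed large whenever needed. Odd and even blocks are padded as in Section \ref{send}.

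\subsection{The upper bound in (i)}

Fix $r\in(2,2a)$ and $\ep>0$ with $\theta:=1/r+\ep<1/2$. Fix $\delta\in(0,1)$ so small that
\begin{equation}\label{delta}
(1-\delta)a/r\ge1/2\qquad\text{and}\qquad(r+2)\delta\le(1-\delta)a/8 .
\end{equation}
Let $b(n,d)$ be the supremum of $(\E\|S_n\|^r)^{1/r}$ over the class defining $\Phi_a$. It is nondecreasing in both arguments, and $b(n,d)\le n$. We claim that for $d\le n^\kappa$ and $q=\lceil n^{1-\delta}\rceil$,
\begin{equation}\label{rec}
b(n,d)\le C\big(\sqrt{n\log n}+n^{\delta\theta}\log n\cdot b(q,d)\big),
\end{equation}
where constants may depend on $a$ and $\kappa$.

Let $Y_1,\dots,Y_K$ be the odd or the even $q$-blocks. Set
\[
R=K^{1/r}b(q,d),\qquad Y_j'=Y_j\mathbf 1_{\|Y_j\|\le R},\qquad\xi_j=\|Y_j\|\mathbf 1_{\|Y_j\|>R},\qquad\Xi_j=\xi_1+\dots+\xi_j.
\]
Then $\E\xi_j^r\le R^r/K$ and $\E\xi_j\le R/K$. Consequently,
\[
\Big\|\sum_jY_j\Big\|\le\Big\|\sum_j(Y_j'-\E Y_j')\Big\|+\Xi_K+R.
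\]
From $\Xi_K^r\le C\sum_j(\xi_j^r+\xi_j\Xi_{j-1}^{r-1})$, the bound $\xi_j\le q$ and Lemma \ref{lcov}, we get
\[
\E\Xi_K^r\le C\big(R^r+R\,\E\Xi_K^{r-1}+q^{-a}(Kq)^r\big).
\]
Hence $\|\Xi_K\|_{L^r}\le C(R+nq^{-a/r})\le C(R+\sqrt n)$, by \eqref{delta}.

The matrices $Y_j'-\E Y_j'$ have norm at most $2R$. By \eqref{var}, their second moments are $\preceq\E Y_j^2\preceq Cq\,\Id$. Apply Proposition \ref{pkey} to them and to their negatives, with
\[
t=a\log q,\qquad D=d,\qquad u=e^{-t/8},\qquad k=\lfloor8\log d/t\rfloor+1\le C.
\]
The norm of their sum is at most $C(\sqrt{nt}+RtK^\ep)$ outside an event of probability $CK^2q^{-a/8}$. On that event it is at most $2KR$, which contributes at most $CR$ to the $L^r$ norm by \eqref{delta}. Since $K\le2n^\delta$, this proves \eqref{rec}.

Let $\gamma_*\le1$ be the infimum of the exponents $\gamma$ such that $b(n,\lfloor n^\kappa\rfloor)=O(n^\gamma)$ for every $\kappa$. The numbers $\delta$ and $\theta$ do not depend on $\kappa$, and $n^\kappa\le q^{\kappa/(1-\delta)}$. So \eqref{rec} gives
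\[
\gamma_*\le\max\{1/2,\ \delta\theta+(1-\delta)\gamma_*\},
\]
whence $\gamma_*\le1/2$. As $\theta<1/2$, the last term in \eqref{rec} is then $o(\sqrt n)$. $\square$

\subsection{The lower bound in (i)}\label{slow1}

The maximal correlation of two $\sigma$-fields dominates their $\alpha$-coefficient. By the Cs\'aki--Fischer theorem (see \cite{Br}), it is unchanged when each field is replaced by the one generated by $d$ independent copies of the model. It therefore suffices to build a scalar sequence and place independent copies on the diagonal.

Fix an integer $K\ge1$, write $d=d_n$, and put
\[
\ell=\lfloor n/K\rfloor,\qquad b=\frac{\log d}{\log(K+1)},\qquad\delta=\sqrt{b/(8\ell)}.
\]
Then $b/\log n\to\infty$ and $\delta\to0$. Divide $\{1,\dots,K\ell\}$ into $K$ consecutive cells of length $\ell$. Choose a random set $I$ as follows. Each union of $s\ge1$ consecutive cells has probability $p_I=(s+1)^{-b}$. The empty set has the remaining probability $p_\emptyset\ge1-K^22^{-b}\ge1/2$. Given $I$, draw $K\ell$ independent signs, with mean $\delta$ on $I$ and mean $0$ elsewhere. Write $\E_I$ for the conditional expectation given $I$.

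Fix a cut between two consecutive times. Let $f$ and $h$ be centered functions, of variance one, of the signs before and after the cut. Then $\E fh=\sum_Ip_I\,\E_If\,\E_Ih$.

Suppose that $I$ has $s\ge1$ cells. Let $I'$ and $I''$ consist of its $s'$ and $s''$ cells lying entirely before and entirely after the cut. The law of the past given $I$ has a density with respect to its law given $I'$, and this density has second moment at most $(1+\delta^2)^\ell\le e^{b/8}$. Since $\E_{I'}f^2\le1/p_{I'}$, we get
\[
|\E_If|^2\le2e^{b/8}(s'+1)^b,
\]
and similarly for $h$. As $s'+s''\le s$,
\[
p_I|\E_If\,\E_Ih|\le2e^{b/8}\Big(\frac{s/2+1}{s+1}\Big)^b\le2e^{b/8}(3/4)^b\le2e^{-b/8}.
\]
For the empty set, centering and Cauchy--Schwarz give $p_\emptyset|\E_\emptyset f|\le(1-p_\emptyset)^{1/2}$, and similarly for $h$. That term is thus at most $2K^22^{-b}$. Altogether, the maximal correlation across any cut is at most $4K^2e^{-b/8}\le n^{-a}$.

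Center the signs, divide them by two, and pad with zeros up to time $n$. With probability at least $1-1/e$, one of the $d$ copies has $I=\{1,\dots,K\ell\}$, because this set has probability $1/d$. The conditional mean of that diagonal entry of $S_n$ is at least $\delta K\ell/4$. Hence
\[
\liminf_n\frac{\Phi_a(n,d_n)}{\sqrt{n\log d_n}}\ge c\sqrt{\frac K{\log(K+1)}}
\]
with $c>0$ universal. Let $K\to\infty$. $\square$

\medskip
For fixed $K$ and $a=3$, the construction works in a sufficiently large polynomial dimension, and $n^2\alpha(1)\to0$. By \eqref{var}, the associated Gaussian matrix has norm at most $C\sqrt{n\log d}$ with high probability. For $K$ large, this justifies the remark after Theorem \ref{tU}.

\subsection{The upper bound in (ii)}

Choose $\delta\in(0,1)$ with $\gamma<a(1-\delta^2)/(2\log2)$, and put
\[
L=\lceil(\log n)^2\rceil,\qquad p=(\log n)^{3/2},\qquad J=\lfloor(1-\delta)\log_2n\rfloor .
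\]
Write $\bar S_I=S_I/|I|$. Constants may depend on $a$ and $\delta$. The aim is to show that each doubling of an interval multiplies the number of its large eigenvalues by essentially one mixing coefficient.

\subsubsection{A bound on deterministic subspaces}

There is $c>0$ such that, for every interval $I$ of length $\ell\in[n^\delta/2,n]$ and every deterministic projection $\Pi$,
\begin{equation}\label{fixed}
\Pp\big(N(\bar S_I\Pi,1/(4L^2))>n^{-4a}\rk\Pi\big)\le Cn^{-c}.
\end{equation}
To see this, fix $\tau>0$ with $2\tau<(1-\tau)a/8$ and let $q=\lceil\ell^{1-\tau}\rceil$. Apply Proposition \ref{pkey} to the dilations \eqref{dil} of the odd and of the even $q$-blocks of $I$. Take $D=\rk\Pi$, $s=R=q$, $\ep=1/2$, $t=a\log q$ and $u=q^{-a/8}$, and let $k$ be a constant with $2u^k\le n^{-4a}$. The level in the proposition is $O(\ell^{1-\tau/2}\log\ell)$, which is less than $\ell/(8L^2)$. The exceptional probability is $O(\ell^{2\tau}q^{-a/8})$. This gives \eqref{fixed}.

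\subsubsection{Counting eigenvalues along a Cantor-like tree}

We use a construction of the type introduced in \cite{MPR}. Let $n_0=n$ and $n_{j+1}=\lfloor n_j(1-1/L)/2\rfloor$. Then $n_j\sim n2^{-j}$ uniformly in $j\le J$. For an interval $I$ of length $n_j$, $j<J$, let $A$ and $B$ be the averages over its first and its last $n_{j+1}$ indices. Then
\begin{equation}\label{gap}
\Big\|\bar S_I-\frac{A+B}2\Big\|\le\frac3L,\qquad\alpha(\sigma(A),\sigma(B))\le\alpha_j:=(n_j/L)^{-a}.
\end{equation}
For $T>0$ and a self-adjoint contraction $W$, define
\[
e_T(W)=\min\{e\ge0:\ \nu(W,e+k/L)\le Tk^{-p}\text{ for all integers }k\ge1\}.
\]
This function takes values in $[0,1]$ and is $1$-Lipschitz for the operator norm.

\begin{lemma}\label{lmerge}
Let $\omega=L^5\alpha_j$ and $T'=(2L+1)T\big((1+\omega^{2/p})/2\big)^p$. Then
\[
\E e_{T'}(\bar S_I)\le\tfrac12\big(\E e_T(A)+\E e_T(B)\big)+C/L .
\]
\end{lemma}

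The factor $1+\omega^{2/p}$ is the one in the sharpened triangle inequality for functions of small overlap, proposed by Carbery and proved in \cite{CFIL}. We derive a version of it for eigenvalue counts.

\medskip
\pf For $i\ge1$, let $P_i$ be the spectral projection of $A$ on $(e_T(A)+i/L,\infty)$, and define $Q_i$ from $B$ in the same way. Their ranks are at most $m_i=Ti^{-p}$. They vanish for $i\ge L$, and $P_i\preceq L^2A^2$. We first show that, outside an event of probability $C/L$,
\begin{equation}\label{good}
\nu\big(P_i+Q_l,1+1/(2L)\big)\le\min\{m_i,\ m_l,\ \omega\sqrt{m_im_l}\}\qquad\text{for all }i,l.
\end{equation}
The first two bounds follow from \eqref{two}. Fix $i,l<L$, and write $m=\sqrt{m_im_l}$ and $\alpha=\alpha_j\ge n^{-a}$. We may assume $\min(m_i,m_l)>\alpha m$, and then $m_i,m_l\le m/\alpha$. Use Lemma \ref{lover} with $h=\alpha^2$, $y=1/L$ and $\zeta=1/(4L)$. The left side of \eqref{good} is at most
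\[
N(A\Pi,1/(4L^2))+16L^2Z,\qquad\text{where }\rk\Pi\le\alpha^{-3}m\text{ and }\E Z\le9\alpha m .
\]
By \eqref{fixed} and Markov's inequality, this exceeds $L^5\alpha m$ with probability at most $CL^{-3}$. A union bound gives \eqref{good}.

Assume \eqref{good} and put $e=(e_T(A)+e_T(B))/2+1/L$. By functional calculus,
\[
\frac{A+B}2\preceq e+\frac1{2L}\sum_{i\ge1}(P_i+Q_i).
\]
Let $1\le k\le L$. For $1\le i<2k$, pair $P_i$ with $Q_{2k-i}$. The projections are nested, so the remaining ones have a sum of rank at most $2m_{2k}$. Since $(2k-1)(1+1/(2L))\le2k$,
\[
\nu\Big(\frac{A+B}2,e+\frac kL\Big)\le2m_{2k}+\sum_{i+l=2k}\min\{m_i,m_l,\omega\sqrt{m_im_l}\}.
\]
For a term with $x=l/i\le1$, the minimum equals
\[
Tk^{-p}\Big(\frac{1+x}2\Big)^p\min(1,\omega x^{-p/2}).
\]
On $(0,1]$ the function $1+x$ increases and $(1+x)/\sqrt x$ decreases. So this expression is largest at $x=\omega^{2/p}$, which is at most $1$. The terms with $l>i$ are symmetric, and $m_{2k}=Tk^{-p}2^{-p}$. Thus the count is at most $T'k^{-p}$. For $k>L$ it is zero.

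We have shown that $e_{T'}((A+B)/2)\le e$ on the event \eqref{good}. Conclude by \eqref{gap} on this event and by $e_{T'}\le1$ off it. $\square$

\subsubsection{Conclusion}

Start from $T_J=d_nL^p$, for which $e_{T_J}=0$ on all contractions. Define $T_j$ from $T_{j+1}$ as in Lemma \ref{lmerge}. Iterating the lemma gives $\E e_{T_0}(S_n/n)\le CJ/L$. Moreover,
\[
\Big(\frac{1+\omega^{2/p}}2\Big)^p=\omega\cosh^p\Big(\frac{\log\omega}p\Big)\le\omega\exp\Big(\frac{(\log\omega)^2}{2p}\Big)\le\alpha_je^{C\sqrt{\log n}} .
\]
It follows that
\[
\log T_0\le\log d_n-\sum_{j<J}\log\frac1{\alpha_j}+o\big((\log n)^2\big)
=\Big(\gamma-\frac{a(1-\delta^2)}{2\log2}+o(1)\Big)(\log n)^2 .
\]
So $T_0<1$ for large $n$, and then $\lambda_{\max}(S_n/n)\le e_{T_0}(S_n/n)+1/L$. The same argument applies to $-S_n$. Hence $\Phi_a(n,d_n)/n=O(1/\log n)$. $\square$

\subsection{The lower bound in (ii)}

Choose $c$ with $a/(2\log2)<c<\gamma$, fix $\ep>0$, and let
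\[
w(\ell)=\exp\big(-c\log^2(\ell+2)\big),\qquad\bar w(s)=\sum_{\ell\ge s}w(\ell).
\]
Consider a Poisson process on the finite intervals of $\mathbb Z$, in which each interval of length $\ell$ has intensity $\ep w(\ell)$. Let $\xi_i$ be the indicator that $i$ is covered. The sequence $(\xi_i)$ is stationary and $\E\xi_i\le\ep\sum_\ell\ell w(\ell)$.

We bound the maximal correlation $\rho(k)$ between $(\xi_i)_{i\le0}$ and $(\xi_i)_{i\ge k}$ by the standard second quantization argument. These two families are functions of the Poisson processes formed by the nonempty traces $I_-=I\cap(-\infty,0]$ and $I_+=I\cap[k,\infty)$.

For a Poisson process $\mathcal P$ of intensity $\mu$ on a countable set and a finitely supported $f$, put
\[
\mathbf e(f)=e^{-\int fd\mu}\prod_{x\in\mathcal P}(1+f(x)).
\]
The map $\mathbf e(f)\mapsto\bigoplus_jf^{\otimes j}/\sqrt{j!}$ extends to an isometry from $L^2(\sigma(\mathcal P))$ onto the symmetric Fock space of $L^2(\mu)$ \cite[Chapter 18]{LP}. For our two processes, the Poisson exponential formula gives
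\[
\E\,\mathbf e_-(f)\mathbf e_+(h)=\exp\Big(\sum_I\ep w(|I|)f(I_-)h(I_+)\Big)=\exp\langle f,Th\rangle,
\]
with $f(\emptyset)=h(\emptyset)=0$. In the normalized bases of point masses, the only nonzero entries of $T$ link $\{1-s,\dots,0\}$ to $\{k,\dots,k+t-1\}$, and they equal
\[
T_{st}=\frac{w(s+t+k-1)}{\sqrt{\bar w(s)\bar w(t)}},\qquad s,t\ge1 .
\]
The covariance between the two $L^2$ spaces is thus given by $\bigoplus_{j\ge1}T^{\otimes j}$. Hence $\rho(k)\le\min(1,\|T\|)$.

The function $\log^2(x+2)$ is concave on $[1,\infty)$. This gives $\bar w(s)\ge e^{-2c}w(s)s/\log(s+2)$. With $\ell=s+t+k-1$ and $a'=2c\log2>a$, it also gives
\[
\frac{w(\ell)}{\sqrt{w(s)w(t)}}\le\frac{w(\ell)}{w(\ell/2)}\le C\ell^{-a'} .
\]
Since $\ell\ge k$ and $\ell^2\ge st$,
\[
\rho(k)^2\le\sum_{s,t}T_{st}^2\le Ck^{-2a}\sum_{s,t}\frac{\log(s+2)\log(t+2)}{(st)^{1+a'-a}}\le Ck^{-2a}.
\]
Choose an integer $m$ such that $\rho(mk)\le k^{-a}$ for all $k$. Let $X_i$ be diagonal, its entries coming from $d_n$ independent copies of the sequence $(\xi_{mi}-\E\xi_0)_i$. As in Section \ref{slow1}, $\alpha(k)\le k^{-a}$.

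Since $\gamma>c$, we have $d_nw(mn)\to\infty$. So with probability tending to one, some copy contains the interval $\{1,\dots,mn\}$, and then $\|S_n\|\ge n(1-\E\xi_0)$. Letting $\ep\to0$ completes the proof, since $\Phi_a(n,d)\le n$. $\square$

\section{Proof of Theorem \ref{tU}}\label{s3}

We use Lindeberg's method; see \cite{Rio95} for mixing sequences and \cite{Tr26} for the extreme eigenvalues of independent matrix sums. The third order errors will be absorbed by a small matrix-valued drift.

\subsection{A smooth substitute for an eigenvalue}

Let $\mathcal F$ be the class of admissible functions with values in $[0,1]$ and $Df[\Id]\le1$, for a fixed large constant in \eqref{adm}. This class is stable under averaging of translates. Its members satisfy $|D^rf[B_1,\dots,B_r]|\le C\prod_i\|B_i\|$ for $1\le r\le4$.

\begin{lemma}\label{ltest}
For each $k$ there is $f\in\mathcal F$ such that, for $t\ge\log2d$, we have $f(W)\ge1-e^{-t}$ if $\lambda_k(W)\ge2t$, and $f(W)\le e^{-t}$ if $\lambda_k(W)\le-2t$.
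\end{lemma}

\pf Define $\mu(W)$ by $\Tr\phi(W-\mu)=k-1/2$. This is the chemical potential of Fermi--Dirac statistics, and it is smooth by the implicit function theorem. Since $\phi(-\log2d)=1-\phi(\log2d)<1/(2d)$, we have $|\mu-\lambda_k|\le\log2d$. So $f=\phi\circ\mu$ has the stated values.

The gradient of $\mu$ is $\varrho=g(W-\mu)/\Tr g(W-\mu)$, which is positive and has trace one. Let $\|X\|\le1$ and $h=\Tr\varrho X^2\le1$. Denote by $\mu^{(r)}$ the derivatives of $\mu(W+sX)$ at $s=0$. Then $(\mu')^2\le h$.

Differentiate the defining equation $r$ times, for $r=2,3,4$ in turn. This expresses $\mu^{(r)}\Tr g(W-\mu)$ as a bounded number of derivatives of $\Tr\phi$ of orders between $2$ and $r$. Their arguments are $X-\mu'$ or $-\mu^{(i)}\Id$ with $2\le i<r$. By induction, the squares of these arguments are $\preceq C(X^2+h)$. Lemma \ref{lphi} then gives $|\mu^{(r)}|\le Ch$.

Finally, $|\phi^{(j)}|\le Cg$ for $1\le j\le4$. The chain rule gives $|D^rf[X,\dots,X]|\le Cg(\mu)h=C\,Df[X^2]$ for $r=2,3,4$. $\square$

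\subsection{A comparison inequality}

\begin{proposition}\label{pcomp}
There are universal constants $c_0,C>0$ such that, if $R:=qM\le c_0$, then for all $f\in\mathcal F$,
\[
\E f(A+S_n-CR\sigma_q^2)\le\E f(A+G)+Cn^2\eta(q).
\]
\end{proposition}

\pf Let $Y_1,\dots,Y_m$ be the $q$-blocks, and let $Y_b=0$ for other $b$. Put $\delta=n\eta(q)$. We assume $R\le1/8$. The constants in $O(\cdot)$ below are universal, and in particular uniform in a parameter $\gamma\in[0,1]$ that is chosen at the end.

\smallskip
\emph{Step 1: the Gaussian part.} Let $G_0,\dots,G_m$ be independent centered Gaussian matrices, where $G_b$ has the covariance of $\sum_{j>b}Y_j$. Define
\[
f_{b,s}(W)=\E f\big(W+\sqrt s\,G_{b-1}+\sqrt{1-s}\,G_b\big),\qquad f_b(W)=\E f(W+G_b).
\]
These functions belong to $\mathcal F$, and $f_{b,s}$ goes from $f_b$ at $s=0$ to $f_{b-1}$ at $s=1$. Let $(Y_j')$ be an independent copy of $(Y_j)$, with expectation $\E'$. For $r\le2$ and arguments of norm at most one,
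\begin{equation}\label{heat}
\partial_sD^rf_{b,s}(W)[\,\cdot\,]=\tfrac12\E'D^{r+2}f_{b,s}(W)[\,\cdot\,,Y_b',Y_b'+2Y_{b+1}']+O(\delta).
\end{equation}
Indeed, Gaussian integration by parts gives this formula exactly with $Y_b'+2\sum_{j>b}Y_j'$ as last argument. Conditioning on the variables up to time $bq$ shows that the terms with $j\ge b+2$ contribute $O(\delta)$.

\smallskip
\emph{Step 2: local estimates.} Put
\[
\Delta_b=\E(Y_{b-1}^2+Y_b^2+Y_{b+1}^2),\qquad W_b=A+\sum_{1\le j\le b}(Y_j-3\gamma\Delta_j).
\]
Fix $1\le b\le m$ and an outcome, and set
\[
V=W_{b-1}-Y_{b-1},\qquad H=Y_{b-1}^2+Y_b^2+Y_{b+1}^2+\Delta_b,\qquad h=Df_b(V)[H]+\delta .
\]
Then $\|H\|\le6R^2$, and $V$ depends only on the blocks up to $b-2$. Let $W$ be any point of the segments from $V$ to $W_{b-1}$ and from $W_{b-1}$ to $W_b$. We have $(W-V)^2\preceq3H$ and $H^2\preceq H$. By \eqref{adm} and Gronwall's lemma along $[V,W]$, we get $Df_b(W)[H]\le Ch$.

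Now use \eqref{heat}, and apply \eqref{adm} with $H'=H+Y_b'^2+Y_{b+1}'^2$. Since $\E'H'\preceq2H$,
\[
|\partial_sDf_{b,s}(W)[H]|\le C\,Df_{b,s}(W)[H]+C\delta .
\]
Thus $Df_{b,s}(W)[H]\le Ch$ for all $s\in[0,1]$.

Give degree one to $Y_{b-1},Y_b,Y_{b+1}$ and to independent copies of them, and degree two to $Y_{b-1}^2$, $Y_b^2$ and $\Delta_b$. Note that $(Y_j^2/R)^2\preceq Y_j^2$ and $(\Delta_b/R)^2\preceq3\Delta_b$. Rescaling \eqref{adm}, and adding the squares of the copies to $H$ as above, yields the following rule. For $r=2,3,4$, the derivative $D^rf_{b,s}(W)$, applied to such arguments of total degree at least three and averaged over the copies, is $O(Rh)$.

\smallskip
\emph{Step 3: telescoping.} Let $B=D^2f_b(V)$ and $\Lambda=Df_b(V)$. Taylor's formula, \eqref{heat} and this rule give
\begin{align*}
f_b(W_b)&=f_b(W_{b-1})+Df_b(W_{b-1})[Y_b]-3\gamma\Lambda[\Delta_b]+\tfrac12B[Y_b,Y_b]+O(Rh),\\
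f_{b-1}(W_{b-1})&=f_b(W_{b-1})+\tfrac12\E'B[Y_b',Y_b'+2Y_{b+1}']+O(Rh+\delta),
\end{align*}
and
\begin{align*}
Df_b(W_b)[Y_{b+1}+\gamma Y_b^2]&=Df_b(W_{b-1})[Y_{b+1}]+B[Y_b,Y_{b+1}]+\gamma\Lambda[Y_b^2]+O(Rh),\\
Df_{b-1}(W_{b-1})[Y_b+\gamma Y_{b-1}^2]&=Df_b(W_{b-1})[Y_b]+\gamma\Lambda[Y_{b-1}^2]+O(Rh+\delta).
\end{align*}
Define $\Psi_b=f_b(W_b)+Df_b(W_b)[Y_{b+1}+\gamma Y_b^2]$. In $\Psi_b-\Psi_{b-1}$, the errors add up to at most $C_2R\Lambda[H]+C\delta$, where $C_2$ does not depend on $\gamma$. Choose $\gamma=C_2R$, and choose $c_0\le1/8$ so that $\gamma\le1$. The terms in $Y_{b-1}^2$ then cancel, and
\begin{align*}
\Psi_b-\Psi_{b-1}\le{}&Df_b(W_{b-1})[Y_{b+1}]+\tfrac12\big(B[Y_b,Y_b+2Y_{b+1}]-\E'B[Y_b',Y_b'+2Y_{b+1}']\big)\\
&+\gamma\Lambda[2Y_b^2+Y_{b+1}^2-2\Delta_b]+C\delta .
\end{align*}
In each term, the linear or bilinear form is either deterministic or separated from its arguments by a whole block. By the definition of $\eta(q)$, the first two terms have expectation $O(\delta)$. The third has expectation at most $C\delta$, because $\Lambda$ is positive and $\E(2Y_b^2+Y_{b+1}^2)\preceq2\Delta_b$.

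Hence $\E\Psi_m\le\E\Psi_0+Cm\delta$. Finally, $\E\Psi_0=\E f(A+G)$ and
\[
\Psi_m\ge f(W_m)\ge f(A+S_n-9\gamma\sigma_q^2).\qquad\square
\]

\subsection{End of the proof of Theorem \ref{tU}}

Let $0<\theta\le c_0/(qM)$. Apply Proposition \ref{pcomp} to the matrices $\theta X_i$, with $\theta(A-x)-2t$ in place of $A$ and with $f$ from Lemma \ref{ltest}. The coefficient $\eta(q)$ is unchanged by scaling. We obtain
\[
\Pp\big(\lambda_k(A+S_n)\ge x+4t/\theta+C\theta^2qM\sigma_q^2\big)\le\Pp\big(\lambda_k(A+G)\ge x\big)+2e^{-t}+Cn^2\eta(q).
\]
The choice $\theta=\min\{c_0/(qM),\,(t/(qM\sigma_q^2))^{1/3}\}$ gives the first inequality. The second follows by changing the signs of $A$, $x$ and the $X_i$, and replacing $k$ by $d+1-k$. $\square$

\end{document}
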